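\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\Pc{{\mathcal P}}
\def\Nc{{\mathcal N}}
\let\epsilon\varepsilon
\let\phi=\varphi
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Problem}[Theorem]{Problem}

\begin{document}
\title{Hermite normal forms and the complexity of $\delta$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pc$ be an integral simplex of dimension $d$ and normalized
volume $D$, given by its Hermite normal form. For fixed $d$,
Barvinok's algorithm computes $\delta(\Pc)$ in time polynomial in
$\log D$, with an exponent that grows with $d$. We show that, under
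the Exponential Time Hypothesis, the best possible exponent has order
exactly $d$. We give an algorithm running in time
$d^{O(d)}(\log D)^{d+O(1)}$, and we prove the matching lower bound
already for Hermite normal forms with one nontrivial row. The problem
is also $\#\mathrm{W}[1]$-hard with parameter $d$. Thus, unless
$\mathrm{FPT}=\#\mathrm{W}[1]$, Lenstra's fixed-parameter algorithm
for integer programming has no counting analogue, even for simplices.
Unconditionally, we show that the number of unimodular cones needed
in a signed decomposition of a $d$-dimensional simplicial cone of
index at most $V$ has order exactly $(\log V)^{d-1}$ in the worst case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on $\delta$-vectors and their computation}
For an integral polytope $\Pc\subset\RR^d$ of dimension $d$, put
$i(\Pc,n)=|n\Pc\cap\ZZ^d|$. Ehrhart's theorem says that
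\[
1+\sum_{n\ge1}i(\Pc,n)z^n=\frac{\delta_{\Pc}(z)}{(1-z)^{d+1}},
\qquad \delta_{\Pc}(z)=\delta_0+\delta_1z+\cdots+\delta_dz^d .
\]
The entries of the \emph{$\delta$-vector}
$\delta(\Pc)=(\delta_0,\ldots,\delta_d)$ add up to the normalized
volume of $\Pc$. They determine $i(\Pc,1),\ldots,i(\Pc,d)$, and
conversely, by a triangular linear system. If $\Pc$ is a simplex with
vertices $v_0,\ldots,v_d$, then
\begin{equation}\label{box}
\delta_j=\#\Big\{\lambda\in[0,1)^{d+1}\;:\;
\sum_i\lambda_iv_i\in\ZZ^d,\ \sum_i\lambda_i=j\Big\}.
\end{equation}
These facts can be found in \cite[Chapter 3]{BR}.

A lower triangular matrix $A=(a_{ij})\in\ZZ^{d\times d}$ with positive
diagonal is in \emph{Hermite normal form} if $0\le a_{ij}<a_{ii}$ for
$j<i$. Let $\Pc(A)$ be the convex hull of its rows and the origin.
Every integral $d$-simplex is unimodularly equivalent to some
$\Pc(A)$, and its normalized volume is $D=\det A$. We assume $D\ge2$,
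so that $A$ takes $O(d^2\log D)$ bits to write down.

Hibi, Higashitani and Li \cite[Theorem 2.1]{HHL} showed how to read
$\delta(\Pc(A))$ from $A$ by running through $D$ congruence classes,
and they used this to classify the $\delta$-vectors with $D=4$. A
central role in their work is played by the ``one row'' forms, in
which only one row differs from the identity matrix. Formulas for
special families of such simplices are given in \cite{BCJ,LTX}. For
large $D$, running through all classes takes time exponential in the
size of $A$. The basic result which avoids this is the following.

\begin{Theorem}[Barvinok \cite{Bar94}]\label{barvinok}
For each fixed $d$, the integer points of a rational polytope in
$\RR^d$ can be counted in time polynomial in the input size.
\end{Theorem}

The algorithm writes a simplicial cone of index $V$ as a signed sum of
unimodular cones. One step replaces the cone by at most $d$ cones of
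index at most $V^{(d-1)/d}$, and the standard analysis bounds the
final number of cones by $(\log V)^{O(d\log d)}$; see
\cite[Chapter 16]{Bar08}. The same recursion occurs in the modular
symbol algorithm of Ash and Rudolph \cite{AR}.

\subsection{Main result: the best exponent is linear in $d$}
The exponent in Theorem \ref{barvinok} depends on $d$. For
\emph{finding} an integer point this dependence can be removed:
by Lenstra \cite{Len} and Kannan \cite{Kan}, time $d^{O(d)}L^{O(1)}$
suffices for an input of $L$ bits. For instance, the degree of
$\delta_{\Pc(A)}$ can be computed within this bound. To our knowledge
it was not known whether the same is possible for the $\delta$-vector
itself.

\begin{Problem}\label{problem}
Let $e(d)$ be the infimum of the numbers $c$ such that
$\delta(\Pc(A))$ can be computed in time $O((\log D)^c)$ for
$d\times d$ Hermite normal forms $A$. Is $e(d)$ bounded? If not, how
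fast does it grow?
\end{Problem}

Our main result, Theorem \ref{main}, determines the order of growth.
We have $e(d)\le d+O(1)$. Under the Exponential Time Hypothesis (ETH)
there is an $\epsilon>0$ with $e(d)\ge\epsilon d$ for all large $d$.
Moreover, computing the $\delta$-vector is $\#\mathrm{W}[1]$-hard with
parameter $d$; that is, it is at least as hard as counting cliques of
a given size in a graph. Both lower bounds hold for ``one row''
Hermite normal forms. They carry over to counting the integer points
of a simplex, and to counting the nonnegative solutions of a single
linear equation (Corollary \ref{others}).

For algorithms of Barvinok's type we obtain a sharp bound with no
complexity assumption. In the worst case, the shortest signed
unimodular decomposition of a cone of index at most $V$ has
$\Theta_d((\log V)^{d-1})$ terms (Theorem \ref{length}). For $d=2$
this is the familiar logarithmic length of continued fractions.

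\subsection{Approach: short vectors and continued fractions}
For the upper bound we do not use recursion. We rescale the
coordinates by powers of $2$ in all relevant ways and choose a
shortest lattice vector for each rescaling. A degree argument, of the
kind that proves Sperner's lemma, assembles these vectors into a
signed decomposition. Dyadic rescaling was used by Cook, Hartmann,
Kannan and McDiarmid \cite{CHKM} to bound the number of vertices of an
integer hull. B\'ar\'any, Howe and Lov\'asz \cite{BHL} showed that
bound to be sharp by means of totally real number fields, and our
extremal cones come from the same source.

For hardness we store a list of residues in a continued fraction, an
idea used by Nguyen and Pak \cite{NP} for Presburger sentences with
alternating quantifiers. Here no quantifiers are available to single
out the convergents. We make the relevant partial quotients very
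large, so that these convergents dominate a Dedekind sum. A product of
$k$ such sums then counts the zero-sum $k$-tuples from $k$ lists, and
this count can be recovered from $\delta$-vectors in dimension $4k$.

\subsection{Structure of this paper}
Section 2 contains the algorithm. In Section 3 we prove that its
number of cones has the optimal order. Section 4 treats ``one row''
Hermite normal forms: Section 4.1 obtains Dedekind sums from their
$\delta$-vectors, and Sections 4.2 and 4.3 use these sums to count
zero-sum tuples. The main theorem is stated and proved in Section 5.
Throughout, time means the number of bit operations, $\{x\}$ is the
fractional part of $x$, and $[K]$ is the indicator function of $K$.

\section{An algorithm with few signed cones}

The \emph{index} of a $d$-dimensional rational simplicial cone in
$\RR^d$ is the absolute value of the determinant of its primitive
generators. The cone is \emph{unimodular} if the index is $1$. We
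first reduce an arbitrary index, in one step, to an index bounded in
terms of $d$.

\begin{Proposition}\label{decomp}
Let $d\ge2$, and let $K$ be spanned by $u_1,\ldots,u_d\in\ZZ^d$ with
$|\det(u_1,\ldots,u_d)|=V\ge1$. Put $T=d\lceil\log_2(2dV)\rceil$.
There are at most $T^{d-1}$ cones $K_\sigma$ and signs
$\epsilon_\sigma=\pm1$ with the following properties.
\begin{enumerate}
\item Each $K_\sigma$ is spanned by $d$ independent integer vectors
whose determinant has absolute value at most $(2\sqrt d)^d$.
\item The generators of $K$ and of all $K_\sigma$ lie in one open
half-space.
\item $[K]=\sum_\sigma\epsilon_\sigma[K_\sigma]$ at every point which
is not on the boundary of $K$ or of some $K_\sigma$.
\end{enumerate}
If the $u_i$ have $L$ bits in total, then these data can be computed
in time $d^{O(d)}T^{d-1}L^{O(1)}$, and the generators have $L^{O(1)}$
bits.
\end{Proposition}

\begin{proof}
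Use $u_1,\ldots,u_d$ as the coordinate basis. Then $K=\RR^d_{\ge0}$,
and the lattice becomes a lattice $\Gamma\subset V^{-1}\ZZ^d$ of
covolume $1/V$. Put $q=T/d$ and
\[
\Delta=\{\tau\in\RR^d_{\ge0}:\tau_1+\cdots+\tau_d=T\}.
\]
For $\tau\in\Delta\cap\ZZ^d$, let $\|x\|_\tau$ be the Euclidean norm of
$(2^{q-\tau_1}x_1,\ldots,2^{q-\tau_d}x_d)$. This rescaling has
determinant $1$. Let $w_\tau$ be a shortest nonzero vector of $\Gamma$
for this norm, with the sign chosen so that its first nonzero
coordinate is positive. Minkowski's theorem, applied to a cube, gives
\begin{equation}\label{mink}
\|w_\tau\|_\tau\le\sqrt d\,V^{-1/d}.
\end{equation}
If $\tau_i=0$, then $|(w_\tau)_i|\le2^{-q}\sqrt d<1/V$. Hence
\begin{equation}\label{sperner}
\tau_i=0\quad\text{implies}\quad(w_\tau)_i=0 .
\end{equation}

In the coordinates $y_j=\tau_1+\cdots+\tau_j$, the simplex $\Delta$ is
given by $0\le y_1\le\cdots\le y_{d-1}\le T$. The hyperplanes
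$y_j\in\ZZ$ and $y_i-y_j\in\ZZ$ cut it into $T^{d-1}$ integral
simplices. Two vertices of the same small simplex differ by at most
$1$ in each coordinate $\tau_i$. For a small simplex $\sigma$ with
vertices $\tau^1,\ldots,\tau^d$, let $K_\sigma$ be spanned by
$w_{\tau^1},\ldots,w_{\tau^d}$, and let $\epsilon_\sigma$ be the sign
of
\[
\det(w_{\tau^1},\ldots,w_{\tau^d})\cdot\det(\tau^1,\ldots,\tau^d).
\]
We discard $\sigma$ if this number is zero. By \eqref{mink}, each
$w_{\tau^j}$ has norm at most $2\sqrt d\,V^{-1/d}$ for
$\|\cdot\|_{\tau^1}$. Hadamard's inequality bounds their determinant
by $(2\sqrt d)^d$ times the covolume of $\Gamma$. This proves (1).

For small $\eta>0$, the functional $\ell(x)=\sum_i\eta^{i-1}x_i$ is
positive on all $w_\tau$ and on all unit vectors $e_i$. This proves
(2).

Let $H=\{\ell=1\}$. Let $\phi\colon\Delta\to H$ be affine on each
small simplex, with $\phi(\tau)=w_\tau/\ell(w_\tau)$ at the vertices.
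Let $\psi\colon\Delta\to K\cap H$ be the affine bijection with
$\psi(Te_i)=e_i/\ell(e_i)$. By \eqref{sperner}, both maps send the
facet $\tau_i=0$ into the hyperplane $x_i=0$. So during the linear
homotopy from $\phi$ to $\psi$, the image of $\partial\Delta$ avoids
every point $y\in H$ with all coordinates nonzero. The two maps
therefore have the same Brouwer degree at $y$. Orient both hyperplanes
by the determinant. The degree of $\psi$ is then $[K](y)$, and for
generic $y$ the degree of $\phi$ is
$\sum_\sigma\epsilon_\sigma[K_\sigma](y)$. By homogeneity and (2), the
identity in (3) holds almost everywhere in $\RR^d$. Both sides are
locally constant off the boundaries, so (3) follows.

Finally, Kannan's algorithm \cite{Kan} finds a shortest vector of a
rational lattice in time $d^{O(d)}$ times a polynomial in the input
size. By \eqref{mink}, the coordinates of $w_\tau$ are at most
$2^T\sqrt d$ in absolute value, so they have $L^{O(1)}$ bits.
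\end{proof}

The passage from Proposition \ref{decomp} to a counting algorithm
follows \cite{Bar94}, with the half-open cones of \cite{KV}.

\begin{Theorem}\label{algo}
The integer points of a rational $d$-simplex $\Pc\subset\RR^d$, whose
vertices have $L$ bits in total, can be counted in time
$d^{O(d)}L^{d+O(1)}$.
\end{Theorem}

\begin{proof}
We may assume $d\ge2$. For a set $X\subset\RR^d$ write
$f(X)=\sum_{p\in X\cap\ZZ^d}z^p$. Brion's theorem \cite{Bri} states
that $f(\Pc)=\sum_vf(v+K_v)$ as rational functions, where $v$ runs
over the vertices and $K_v$ is the cone spanned by $\Pc-v$. After
clearing denominators, $K=K_v$ has integer generators with
$\log V=O(d^2L)$. We apply Proposition \ref{decomp}, with
$T=O(d^3L)$.

Choose $\omega$ in the interior of $K$ and on no facet hyperplane of
any $K_\sigma$. We may take $\omega=\sum_iY^{i-1}u_i$, where $Y$ is a
large integer with $L^{O(1)}$ bits. Let $K_\sigma^\circ$ be the set of
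$x$ such that $x+s\omega\in K_\sigma$ for all small $s>0$. This is
$K_\sigma$ with some facets removed. Evaluating (3) at $x+s\omega$
gives the exact identity
$[K]=\sum_\sigma\epsilon_\sigma[K^\circ_\sigma]$.

If $w_1,\ldots,w_d$ are the generators of $K_\sigma$, then
$f(v+K^\circ_\sigma)$ is the sum of the terms
$z^p/\prod_j(1-z^{w_j})$, where $p$ runs over the integer points of a
half-open parallelepiped. There are at most $(2\sqrt d)^d$ such
points, and they are listed from the Hermite normal form of
$(w_1,\ldots,w_d)$. By (2), the series belonging to the vertex $v$
converge on a common open set. So we have written $f(\Pc)$ as a sum of
$r\le d^{O(d)}L^{d-1}$ terms $\pm z^p/\prod_j(1-z^{w_j})$, each with
$L^{O(1)}$ bits.

Take $\gamma=(1,Y,\ldots,Y^{d-1})$, with $Y$ so large that $\gamma$ is
orthogonal to no $w_j$, and substitute $z_i=e^{s\gamma_i}$. Then
$|\Pc\cap\ZZ^d|$ is the sum of the constant terms of $r$ Laurent
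series in $s$. Each constant term is found in time $L^{O(1)}$ by
multiplying $d+1$ power series truncated at order $d$. As the sum is
an integer, it suffices to add approximations with error at most
$1/(4r)$ and to round.
\end{proof}

\begin{Remark}
A rational polytope given by inequalities of total size $L$ has
$L^{O(d)}$ chains of faces. A barycentric subdivision therefore
partitions it into $L^{O(d)}$ relatively open rational simplices of
size $L^{O(1)}$. Applying Theorem \ref{algo} to their faces, each in
its own affine hull, counts the integer points of the polytope in time
$L^{O(d)}$.
\end{Remark}

\section{The length of signed unimodular decompositions}

A \emph{signed unimodular decomposition} of a rational simplicial cone
$K\subset\RR^d$, of \emph{length} $r$, is an identity
\begin{equation}\label{signed}
[K]\equiv\sum_{\nu=1}^r\epsilon_\nu[U_\nu],\qquad\epsilon_\nu=\pm1,
\end{equation}
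with $d$-dimensional unimodular cones $U_\nu$. The congruence is taken
modulo linear combinations of indicator functions of polyhedral cones
which have lower dimension or contain a line. Let $\mu_d(V)$ be the
least $r$ such that every $K$ of index at most $V$ has a decomposition
of length at most $r$.

\begin{Theorem}\label{length}
For each $d\ge2$ there are constants $c_d,C_d>0$ such that
\[
c_d(\log V)^{d-1}\le\mu_d(V)\le C_d(\log V)^{d-1}
\qquad\text{for all }V\ge2.
\]
\end{Theorem}

\begin{proof}
A stellar subdivision at a nonzero integer point of the half-open
fundamental parallelepiped replaces a cone by at most $d$ cones of
smaller index. So each cone in Proposition \ref{decomp} can be
subdivided into a number of unimodular cones bounded in terms of $d$.
This gives the upper bound.

We prove the lower bound in three steps. The constants $c,C>0$ depend
only on $d$.

(1) \emph{The cone.} Fix a totally real number field of degree $d$,
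and let $G\ZZ^d$ be the image of its ring of integers under the $d$
real embeddings. Then $\prod_j|(Gn)_j|\ge1$ for all nonzero
$n\in\ZZ^d$. For a large integer $X$, round the entries of $G$ to
multiples of $1/X$, obtaining $G_X$. We work with the lattice
$\Gamma=G_X\ZZ^d$, whose covolume $\vartheta$ is at most $C$, and with
$K=\RR^d_{\ge0}$. The lattice $X\Gamma\subset\ZZ^d$ has index
$I\le CX^d$ and contains $I\ZZ^d$. Hence $K$ is rational for $\Gamma$,
and its index is at most $I^{d-1}\le X^{d^2}$.

Put $\rho=(\log X)/8$, using the natural logarithm, and define
\[
\Omega_\rho=\Big\{\tau\in[-\rho,\rho]^d:\sum_j\tau_j=0\Big\},
\qquad |w|_\tau=\max_je^{\tau_j}|w_j| .
\]
We measure subsets of $\Omega_\rho$ in the coordinates
$\tau_1,\ldots,\tau_{d-1}$. We claim that
\begin{equation}\label{thick}
|w|_\tau\ge1/2\qquad\text{for }0\ne w\in\Gamma,\ \tau\in\Omega_{2\rho}.
\end{equation}
Write $w=G_Xn$, and note that $e^{|\tau_j|}\le X^{1/4}$. If
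$\|n\|_\infty\le X^{1/2}$, then $|Gn|_\tau\ge1$, because the product of
the numbers $e^{\tau_j}|(Gn)_j|$ is at least $1$, while
$|w-Gn|_\tau\le dX^{-1/4}$. Otherwise $\|w\|_\infty\ge cX^{1/2}$, and
$|w|_\tau\ge cX^{1/4}$. In both cases \eqref{thick} holds for large
$X$.

(2) \emph{One vector is short only on a small set.} Fix
$0\ne w\in\Gamma$. For $x\ge0$, let $E_x$ be the set of
$\tau\in\Omega_\rho$ with $2|w|_\tau\le e^x$. Suppose that $x<\rho/d$
and $\tau\in E_x$. Fix $j$ and $s\in(x,\rho/d)$. Increase $\tau_j$ by
$(d-1)s$ and decrease the other coordinates by $s$. The new point
$\tau'$ lies in $\Omega_{2\rho}$, and $e^{\tau'_i}|w_i|<1/2$ for
$i\ne j$. So \eqref{thick} forces $e^{\tau'_j}|w_j|\ge1/2$. Letting
$s$ tend to $x$, we get
\[
-(d-1)x\le\tau_j+\log(2|w_j|)\le x\qquad\text{for all }j .
\]
Thus $E_x$ has measure at most $(dx)^{d-1}$. For $x\ge\rho/d$ its
measure is at most $(2\rho)^{d-1}\le(2dx)^{d-1}$. Since
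$2|w|_\tau\ge1$ on $\Omega_\rho$, it follows that
\begin{equation}\label{integral}
\int_{\Omega_\rho}(2|w|_\tau)^{-1/2}\,d\tau
\le\int_0^\infty\tfrac12e^{-x/2}(2dx)^{d-1}\,dx\le C .
\end{equation}

(3) \emph{Counting the terms.} The integral
$\int_Ue^{-\langle x,z\rangle}dx$ extends to a linear map from the
span of the indicator functions of polyhedral cones to rational
functions of $z$. This map vanishes on cones of lower dimension and on
cones containing a line \cite[Chapter 8]{Bar08}. Apply it to
\eqref{signed}. If $w_{\nu1},\ldots,w_{\nu d}$ is the basis of
$\Gamma$ which spans $U_\nu$, we obtain
\[
\frac1{z_1\cdots z_d}=\sum_{\nu=1}^r
\frac{\epsilon_\nu\vartheta}{\prod_j\langle w_{\nu j},z\rangle}.
\]
Substitute $z_j=e^{\tau_j+\sqrt{-1}\,\theta_j}$ with
$\tau\in\Omega_\rho$, so that the left side has absolute value $1$.
Take absolute values and raise to the power $1/(2d)$. Subadditivity of
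this power and the inequality of arithmetic and geometric means give
\[
1\le C\sum_{\nu,j}|\langle w_{\nu j},z\rangle|^{-1/2}.
\]
For real $b$ and complex $a$ we have
$|be^{\sqrt{-1}\,\theta}+a|\ge|b\sin(\theta-\arg a)|$, and
$|\sin\theta|^{-1/2}$ is integrable. Apply this to the largest summand
of $\langle w,z\rangle$. It shows that the mean of
$|\langle w,z\rangle|^{-1/2}$ over all angles $\theta_j$ is at most
$C|w|_\tau^{-1/2}$. Hence
$1\le C\sum_{\nu,j}|w_{\nu j}|_\tau^{-1/2}$ on $\Omega_\rho$.
Integrating over $\Omega_\rho$ and using \eqref{integral}, we find
$c\rho^{d-1}\le Cr$.

Taking $X=\lfloor V^{1/d^2}\rfloor$ proves the lower bound for large
$V$. For the remaining $V$ it follows from $\mu_d(V)\ge1$.
\end{proof}

\section{``One row'' Hermite normal forms and Dedekind sums}

Consider the Hermite normal forms
\begin{equation}\label{onerow}
A=\begin{pmatrix}
1&&&\\
&\ddots&&\\
&&1&\\
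a_1&\cdots&a_{d-1}&D
\end{pmatrix},\qquad 0\le a_i<D .
\end{equation}
For these matrices \eqref{box} becomes
\begin{equation}\label{age}
\delta_{\Pc(A)}(z)=\sum_{t=0}^{D-1}z^{\alpha(t)},\qquad
\alpha(t)=\bigg\lceil\frac tD+\sum_{i=1}^{d-1}
\Big\{\frac{-a_it}D\Big\}\bigg\rceil ;
\end{equation}
compare \cite[Corollary 3.1]{HHL}. In particular, adding entries
$a_i=0$ raises the dimension and leaves the $\delta$-polynomial
unchanged.

Let $B_1(x)=\{x\}-\frac12$ and $B_2(x)=\{x\}^2-\{x\}+\frac16$. Note
that $|B_2|\le1/6$. For integers $Q\ge1$ and $b_1,\ldots,b_m$, define
\[
S(Q;b_1,\ldots,b_m)=\frac1Q\sum_{t=0}^{Q-1}\prod_{i=1}^m
B_1\Big(\frac{b_it}Q\Big).
\]
These sums are variants of the higher dimensional Dedekind sums of
Zagier \cite{Zag}. We do not require the $b_i$ to be coprime to $Q$.

\subsection{From $\delta$-vectors to Dedekind sums}
We would like to extract $S$ from the moments of a $\delta$-vector.
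The ceiling in \eqref{age} is in the way, and we smooth it out with
$m$ extra coordinates.

\begin{Proposition}\label{moments}
The sum $S(Q;b_1,\ldots,b_m)$ can be computed from the
$\delta$-vectors of at most $4^m$ simplices $\Pc(A)$, where $A$ has
the form \eqref{onerow} with $d\le2m$ and $\log D=O(m^2\log(2mQ))$.
Constructing the matrices and recovering $S$ take time $4^m$ times a
polynomial in the input size.
\end{Proposition}

\begin{proof}
Expanding the product writes $S$ as a known linear combination of
$2^m$ sums of the form
\[
F=\frac1Q\sum_{t=0}^{Q-1}\prod_{i=1}^m\Big\{\frac{b_it}Q\Big\},
\]
each with at most $m$ factors. So it suffices to compute $F$, for
$m\ge1$, from $2^m$ $\delta$-vectors.

Let $U_1,\ldots,U_m$ be independent and uniform on $[0,1)$, and let
$\phi(s)$ be the expectation of $\lceil s+U_1+\cdots+U_m\rceil^m$.
Then $\phi$ arises from $\lceil s\rceil^m$ by applying $m$ times the
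operator $g\mapsto\int_s^{s+1}g$. Its $m$-th derivative is therefore
the $m$-th forward difference of $\lceil s\rceil^m$, which is the
constant $m!$. Thus $\phi$ is a monic polynomial of degree $m$, and
\begin{equation}\label{polar}
\sum_{I\subset\{1,\ldots,m\}}(-1)^{m-|I|}
\phi\Big(\sum_{i\in I}x_i\Big)=m!\,x_1\cdots x_m .
\end{equation}

Put $W=2(4mQ)^{m+1}$ and $D=QW^m$. For $0\le t<D$ let
\[
x_I(t)=\sum_{i\in I}\Big\{\frac{b_it}Q\Big\},\qquad
y_j(t)=\Big\{\frac t{QW^j}\Big\}\quad(0\le j\le m).
\]
Let $A_I$ be the matrix \eqref{onerow} of size $|I|+m$ whose entries
$a_i$ are the residues modulo $D$ of $-b_iW^m$ for $i\in I$ and of
$-W^{m-j}$ for $1\le j<m$. Since $y_m(t)=t/D$, the exponent in
\eqref{age} is $\alpha_I(t)=\lceil x_I(t)+y_1(t)+\cdots+y_m(t)\rceil$.
For uniformly random $t$, the mean of $\alpha_I(t)^m$ is
\[
M_I=\frac1D\sum_jj^m\,\delta_j(\Pc(A_I)).
\]

Write $t=t_0+Q(t_1+Wt_2+\cdots+W^{m-1}t_m)$, with $0\le t_0<Q$ and
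$0\le t_j<W$ for $j\ge1$. The digits are independent and uniform,
$x_I$ depends only on $t_0$, and $y_j=(t_j+y_{j-1})/W$. Realize $U_j$
as $(t_j+U_j')/W$, with new independent uniform variables $U'_j$ in
$[0,1)$. Then the $U_j$ are independent of $t_0$, and
$|y_j-U_j|<1/W$. So $\alpha_I$ equals $\lceil x_I+\sum_jU_j\rceil$
unless $x_I+\sum_jU_j$ is within $m/W$ of an integer. That event has
probability at most $2m/W$, and both integers lie in $[0,2m]$. Hence
\[
\bigg|M_I-\frac1Q\sum_{t_0=0}^{Q-1}\phi(x_I(t_0))\bigg|
\le\frac{(2m)^{m+1}}W .
\]
Together with \eqref{polar} this gives
\[
\bigg|\frac1{m!}\sum_I(-1)^{m-|I|}M_I-F\bigg|
\le\frac{2^m(2m)^{m+1}}W=\frac1{4Q^{m+1}} .
\]
Since $Q^{m+1}F$ is an integer, $F$ is obtained by rounding.
\end{proof}

\subsection{A Dedekind sum with a prescribed list of frequencies}
Let $((x))=B_1(x)$ for $x\notin\ZZ$, and $((x))=0$ for $x\in\ZZ$. For
coprime integers $h\ge0$, $N\ge1$ and real $x,y$, put
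\[
\mathbf s(h,N;x,y)=\sum_{\mu=0}^{N-1}
\Big(\!\Big(\frac{h(\mu+y)}N+x\Big)\!\Big)
\Big(\!\Big(\frac{\mu+y}N\Big)\!\Big).
\]
The definition gives
$\mathbf s(h+pN,N;x,y)=\mathbf s(h,N;x+py,y)$ for integers $p\ge0$.
Rademacher's reciprocity law \cite{Rad} states that, for $h\ge1$,
\begin{multline}\label{recip}
\mathbf s(h,N;x,y)+\mathbf s(N,h;y,x)
=((x))((y))-\tfrac14[\ZZ](x)\,[\ZZ](y)\\
+\frac12\Big(\frac hNB_2(y)+\frac1{hN}B_2(hy+Nx)+\frac NhB_2(x)\Big).
\end{multline}
Combining these two rules with Euclid's algorithm is classical; see
\cite{Knu}. We apply them to a specially chosen continued fraction.

Given integers $0=s_0<s_1<\cdots<s_n$ with $n\ge1$, and a variable
$Z$, put
\[
p_1=1,\qquad p_{2j}=s_j-s_{j-1},\qquad p_{2j+1}=Z\qquad(1\le j\le n).
\]
Define $r_{2n+2}=0$, $r_{2n+1}=1$ and $r_{j-1}=p_jr_j+r_{j+1}$, and
set $N(Z)=r_0$ and $h(Z)=r_1$. The polynomial $N(Z)$ has degree $n$.
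At $Z=0$ we have $r_j=1$ for odd $j$ and $r_j=0$ for even $j\ge2$.
Hence $N(0)=1$.

\begin{Lemma}\label{list}
Let $M\ge s_n$ be an integer, let $Z$ be a positive multiple of $M$,
and put $N=N(Z)$ and $h=h(Z)$. For every integer $\xi$,
\[
\bigg|\sum_{\mu=0}^{N-1}
B_1\Big(\frac{\xi+M\mu}{MN}\Big)B_1\Big(\frac{h(\xi+M\mu)}{MN}\Big)
-\frac Z2\sum_{j=1}^nB_2\Big(\frac{s_j\xi}M\Big)\bigg|\le3M .
\]
\end{Lemma}

\begin{proof}
The integers $r_0\ge r_1\ge\cdots\ge r_{2n+1}$ are positive, and
consecutive ones are coprime. Put $\theta=\xi/M$, $x_0=\theta$,
$x_1=0$ and $x_{j+1}=p_jx_j+x_{j-1}$. All $x_j$ lie in $M^{-1}\ZZ$,
and $M$ divides $Z$. By induction,
\begin{equation}\label{labels}
x_{2j}\equiv\theta,\qquad x_{2j+1}\equiv s_j\theta\pmod1 .
\end{equation}
Let $\sigma_j=\mathbf s(r_j,r_{j-1};x_j,x_{j-1})$. For
$1\le j\le2n+1$, the shift rule gives
$\mathbf s(r_{j-1},r_j;x_{j-1},x_j)=\sigma_{j+1}$. Since
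$r_{j-1}/r_j=p_j+r_{j+1}/r_j$, formula \eqref{recip} yields
\[
\Big|\sigma_j+\sigma_{j+1}-\frac{p_j}2B_2(x_j)\Big|
\le\frac14+\frac3{12}=\frac12 .
\]
Also $|\sigma_{2n+2}|\le1/4$. Taking the alternating sum, we get
\[
\bigg|\sigma_1-\sum_{j=1}^{2n+1}(-1)^{j-1}\frac{p_j}2B_2(x_j)\bigg|
\le n+\frac34 .
\]
By \eqref{labels}, the terms with $j=3,5,\ldots,2n+1$ form the main
term in the statement. The other terms contribute at most
$(1+s_n)/12$ in absolute value.

The sum over $\mu$ in the statement is $\sigma_1$ with $B_1$ in place
of $((\cdot))$. Each of its two arguments is an integer for at most
one $\mu$, so it differs from $\sigma_1$ by at most $1/2$. The total
error is at most $n+\frac43+\frac{s_n}{12}\le3M$, as
$1\le n\le s_n\le M$.
\end{proof}

\begin{Example}
For the list $(s_1,s_2)=(2,5)$, the partial quotients are $1,2,Z,3,Z$.
We get $N=9Z^2+9Z+1$ and $h=6Z^2+7Z+1$. Modulo $1$, the numbers
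$x_1,\ldots,x_5$ are $0,\theta,2\theta,\theta,5\theta$. The sum in
Lemma \ref{list} is thus $\frac Z2(B_2(2\theta)+B_2(5\theta))$, up to
an error independent of $Z$.
\end{Example}

\subsection{From Dedekind sums to zero-sum tuples}
Let $k\ge2$, and let $L_1,\ldots,L_k$ be nonempty subsets of
$\{-1,0,1\}^u$, given as lists. Put
\[
\Nc(L_1,\ldots,L_k)=\#\{(x_1,\ldots,x_k)\in L_1\times\cdots\times L_k:
x_1+\cdots+x_k=0\}.
\]

\begin{Proposition}\label{zerosum}
From $L_1,\ldots,L_k$ one can compute, in polynomial time, integers
$Q,b_1,\ldots,b_{2k}$ and a rational number $\beta$ such that
\[
|\beta\,S(Q;b_1,\ldots,b_{2k})-\Nc(L_1,\ldots,L_k)|\le1/10 .
\]
The degree of the polynomial time bound does not depend on $k$.
\end{Proposition}

\begin{proof}
Write $\Nc$ for the count, and put
\[
n=\max_i|L_i|,\qquad R=10(20n)^k,\qquad Y=kR+1,\qquad M=Y^{u+k-1}.
\]

(1) \emph{Labels.} Let $g_1,\ldots,g_{k-1}$ be the unit vectors of
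$\ZZ^{k-1}$, and let $g_k=-(g_1+\cdots+g_{k-1})$. Encode
$w\in\ZZ^{u+k-1}$ by the residue of $\sum_ew_eY^{e-1}$ in
$\{0,\ldots,M-1\}$. If all $|w_e|<Y$ and the residue is zero, then
$w=0$, as one sees from the first nonzero entry. Let $s_i(x)$ be the
encoding of $(x,g_i)$, for $x\in L_i$. These labels are nonzero, and
they are distinct within each list. For $x_i\in L_i$ and integers
$r_i$ with $0<|r_i|\le R$, the congruence
\begin{equation}\label{cong}
r_1s_1(x_1)+\cdots+r_ks_k(x_k)\equiv0\pmod M
\end{equation}
is equivalent to $\sum_ir_i(x_i,g_i)=0$. This holds exactly when
$r_1=\cdots=r_k$ and $\sum_ix_i=0$.

(2) \emph{The main term.} Put
\[
G_i(\xi)=\sum_{x\in L_i}B_2\Big(\frac{s_i(x)\xi}M\Big),\qquad
G=\frac1M\sum_{\xi=0}^{M-1}\prod_{i=1}^kG_i(\xi).
\]
The Fourier series
$B_2(y)=\sum_{r\ne0}\gamma_re^{2\pi\sqrt{-1}\,ry}$, where
$\gamma_r=1/(2\pi^2r^2)$, converges absolutely. Hence $G$ is the sum
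of $\gamma_{r_1}\cdots\gamma_{r_k}$ over all $x_i\in L_i$ and all
nonzero $r_i$ satisfying \eqref{cong}. For a zero-sum tuple, the terms
with $r_1=\cdots=r_k$ contribute
\[
\kappa=\sum_{r\ne0}\gamma_r^k=\frac{2\zeta(2k)}{(2\pi^2)^k}>2\cdot20^{-k}.
\]
By Euler's formula for $\zeta(2k)$, the number $\kappa$ is rational
and computable in time polynomial in $k$. By (1), every other term has
$|r_i|>R$ for some $i$. We have $\sum_r\gamma_r=1/6$ and
$\sum_{|r|>R}\gamma_r\le1/R$, so for each tuple these terms add up to
at most $k6^{1-k}/R\le1/R$. Therefore
\begin{equation}\label{mainterm}
|G-\kappa\Nc|\le n^k/R .
\end{equation}

(3) \emph{Coprime moduli.} Sort the labels of $L_i$, and let $N_i(Z)$
and $h_i(Z)$ be the corresponding polynomials of Section 4.2. Their
coefficients have polynomially many bits. Since $N_i(0)=1$, the roots
of $N_i$ are nonzero. So we can successively choose integers
$1\le c_i\le kn^2+1$ such that the polynomials $N_i(c_iZ)$ have
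pairwise no common root. Indeed, each step excludes at most $kn^2$
values, and these are detected by resultants.

Let $Z_0$ be $6kMR$ times the absolute value of the product of the
pairwise resultants. Put $Z_i=c_iZ_0$, and from now on write
$N_i=N_i(Z_i)$ and $h_i=h_i(Z_i)$. A prime dividing two of the
integers $N_i$ would divide a resultant, and hence $Z_0$. This is
impossible, because $N_i\equiv1\pmod{Z_0}$. Thus $N_1,\ldots,N_k$ are
pairwise coprime. All of these numbers are computed in polynomial
time.

(4) \emph{The Dedekind sum.} Define
\[
Q=MN_1\cdots N_k,\qquad b_{2i-1}=\frac Q{MN_i},\qquad
b_{2i}=\frac{h_iQ}{MN_i}.
\]
In the sum $S=S(Q;b_1,\ldots,b_{2k})$, write $t=\xi+M\mu$ with
$0\le\xi<M$ and $0\le\mu<N_1\cdots N_k$. For fixed $\xi$, the $i$-th
pair of factors depends only on $\mu$ modulo $N_i$. By the Chinese
remainder theorem, the sum over $\mu$ is a product of $k$ sums of the
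kind in Lemma \ref{list}. Consequently
\[
S\prod_{i=1}^k\frac{2N_i}{Z_i}
=\frac1M\sum_{\xi=0}^{M-1}\prod_{i=1}^k\big(G_i(\xi)+\eta_i(\xi)\big),
\qquad|\eta_i(\xi)|\le\frac{6M}{Z_i}\le\frac1{kR}.
\]
Both $|G_i|$ and $|G_i+\eta_i|$ are at most $n$. Replacing the factors
one at a time shows that the right side differs from $G$ by at most
$n^k/R$. Put $\beta=\kappa^{-1}\prod_i(2N_i/Z_i)$. Then
\eqref{mainterm} gives $|\beta S-\Nc|\le2n^k/(\kappa R)<1/10$.
\end{proof}

\section{The complexity of computing $\delta$-vectors}

We recall the two assumptions in the form in which they are used.
Counting the cliques of size $j$ in a graph, with parameter $j$, is
complete for the class $\#\mathrm W[1]$ \cite{FG}. A problem with
parameter $d$ is \emph{$\#\mathrm W[1]$-hard} if cliques can be counted
in time $f(j)$ times a fixed polynomial, for a computable $f$, by
calling an oracle for the problem only with $d\le f(j)$. By the
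sparsification lemma \cite{IPZ}, ETH implies that there is an $s>0$
such that satisfiability of 3-CNF formulas with $m$ clauses cannot be
decided in time $O(2^{sm})$.

\begin{Theorem}\label{main}
Consider the problem of computing $\delta(\Pc(A))$ from a $d\times d$
Hermite normal form $A$ of determinant $D$.
\begin{enumerate}
\item[(a)] It can be solved in time $d^{O(d)}(\log_2D)^{d+O(1)}$.
\item[(b)] It is $\#\mathrm W[1]$-hard with parameter $d$. So, unless
$\mathrm{FPT}=\#\mathrm W[1]$, it cannot be solved in time
$f(d)(\log D)^{O(1)}$ for any computable function $f$.
\item[(c)] Assuming ETH, there are $\epsilon>0$ and $d_0$ such that,
for every fixed $d\ge d_0$, it cannot be solved in time
$O((\log D)^{\epsilon d})$.
\end{enumerate}
Parts {\rm(b)} and {\rm(c)} hold even when $A$ is restricted to the
``one row'' forms \eqref{onerow}. In particular, ETH implies
$e(d)=\Theta(d)$ in Problem \ref{problem}.
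\end{Theorem}

\begin{proof}
(a) Apply Theorem \ref{algo} to $n\Pc(A)$ for $n=1,\ldots,d$. Each of
these simplices has size $d^{O(1)}\log_2D$.

For the other two parts we combine Propositions \ref{moments} and
\ref{zerosum}. They give an absolute constant $C$ with the following
property. If the lists $L_1,\ldots,L_k$ have total size $I$, then
$\Nc(L_1,\ldots,L_k)$ can be computed in time $O(16^kI^C)$ from at most
$16^k$ $\delta$-vectors of forms \eqref{onerow} with $d\le4k$ and
$\log D=O(I^C)$. By adding zero entries we may use any prescribed
$d\ge4k$. If a list is empty, then $\Nc=0$ and there is nothing to
compute. It remains to reduce to $\Nc$, which we do by standard
constructions; compare \cite{ALW,PW}.

(b) Let a graph and $j\ge2$ be given. We use one coordinate
$e_{p,q,v}$ for each vertex $v$ and each ordered pair of distinct
$p,q\in\{1,\ldots,j\}$. For each $p$, form the list of the vectors
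$\sum_{q\ne p}e_{p,q,v}$, where $v$ runs over the vertices. For each
$p<q$, form the list of the vectors $-e_{p,q,v}-e_{q,p,w}$, where
$(v,w)$ runs over the ordered pairs of adjacent vertices. This gives
$k=j+\binom j2$ lists. A zero-sum tuple is the same as a sequence
$v_1,\ldots,v_j$ of pairwise adjacent vertices. Hence $\Nc$ is $j!$
times the number of cliques of size $j$.

(c) Fix $d\ge8$ and put $k=\lfloor d/4\rfloor$, so that $4k\le d\le6k$.
Divide the $m$ clauses of a 3-CNF formula into $k$ groups of at most
$\lceil m/k\rceil$ clauses each. Suppose that a variable occurs in the
groups $i_1<\cdots<i_l$. Introduce one coordinate for each pair
$(i_p,i_{p+1})$, and do this for every variable. There are at most
$3m$ coordinates.

For each assignment of the variables of group $i$ which satisfies that
group, put one vector into $L_i$. Its entry in a coordinate
$(i,i')$ is the value $0$ or $1$ of the corresponding variable. Its
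entry in a coordinate $(i',i)$ is minus that value. All other entries
are zero. A tuple sums to zero exactly when the assignments agree, so
the formula is satisfiable if and only if $\Nc>0$.

We have $|L_i|\le8^{\lceil m/k\rceil}$, and so $I=O_k(2^{4m/k})$. The
lists can be built in time $O_k(I^C)$, after enlarging the absolute
constant $C$ if necessary. An algorithm running in time
$O((\log D)^{\epsilon d})$ would then decide satisfiability in time
\[
O_k\big(I^C+I^{C\epsilon d}\big)
=O_k\big(2^{4Cm/k}+2^{24C\epsilon m}\big).
\]
This contradicts ETH if $\epsilon=s/(24C)$ and $k\ge4C/s$.
\end{proof}

\begin{Corollary}\label{others}
Parts {\rm(b)} and {\rm(c)} of Theorem \ref{main}, with the input size
in place of $\log D$, hold for each of the following problems:
\begin{enumerate}
\item counting the integer points of an integral $d$-simplex;
\item computing $S(Q;b_1,\ldots,b_d)$;
\item counting the solutions $x\in\ZZ^d_{\ge0}$ of
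$c_1x_1+\cdots+c_dx_d=c_0$, where the $c_i$ are positive integers.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) The counts for $\Pc(A),2\Pc(A),\ldots,d\Pc(A)$ determine
$\delta(\Pc(A))$.

(2) Repeat the proof of Theorem \ref{main}, using only Proposition
\ref{zerosum}. An extra argument $b_i=0$ multiplies $S$ by $-1/2$.

(3) For $A$ as in \eqref{onerow} and $1\le n\le d$, the integer points
of $n\Pc(A)$ correspond to the nonnegative integer solutions of
\[
Dx_i-a_ix_d-y_i=0\quad(1\le i<d),\qquad x_d+y_0+\cdots+y_{d-1}=nD .
\]
Each of the $2d$ unknowns is at most $nD$. Put $U=2dnD$, add a slack
variable, and require that the unknowns, now called
$z_1,\ldots,z_{2d+1}$, sum to $U$.

We merge the equations in the usual way. Multiply the $d$ displayed
equations by $1,Y,\ldots,Y^{d-1}$, where $Y=2DU+1$, and add them to
get $\sum_lg_lz_l=g$. If $z\ge0$ and $\sum_lz_l=U$, then the two sides
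of each displayed equation differ by less than $Y$. In that case the
new equation is equivalent to all $d$ of them. Now put
$H=1+|g|+(U+1)\max_l|g_l|$, and consider
\[
\sum_l(H+g_l)z_l=HU+g .
\]
Its coefficients are positive. If a nonnegative integer solution had
$\sum_lz_l=U'\ne U$, then $U'\le(U+1)|U'-U|$, and we would get
\[
H|U'-U|\le|g|+U'\max_l|g_l|<H|U'-U| .
\]
So this single equation in $2d+1$ unknowns has exactly $i(\Pc(A),n)$
solutions. Further unknowns can be added by giving them coefficients
larger than the right side.
\end{proof}

\begin{Remark}
By \eqref{box}, each $\delta_j$ is a $\#\mathrm P$ function of $A$. An
unconditional proof that $e(d)$ is unbounded would therefore separate
$\mathrm{FP}$ from $\#\mathrm P$, which is why (b) and (c) are stated
under complexity assumptions. Two questions remain open. We have not
determined the best constant $\epsilon$ in (c); Theorem \ref{length}
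shows that algorithms which list a signed unimodular decomposition of
a given cone cannot have exponent below $d-1$. Also, our hard
instances have composite volume, and we do not know whether (b) and
(c) remain true when $D$ is required to be prime.
\end{Remark}

\end{document}
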